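# Yangians associated with simple Lie algebras and complex curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak a$ be a simple Lie algebra of rank at least two, and let $X$ be a smooth affine curve of any genus with trivial canonical bundle. We define an algebra over $\mathbb C[\hbar]$ by two explicit families of relations, built from the cobracket and the associator of Drinfeld's Manin pair of $X$. We prove that it is a flat graded deformation of the enveloping algebra of a central extension of $\mathfrak a\otimes\mathcal O(T^*X)$. In particular, $\hbar$ may be given any complex value. For $X=\mathbb C^\times$ we recover the affine Yangian at level zero.

## 1. Introduction

### 1.1

The subject of this paper is a family of quantum current algebras attached to curves of arbitrary genus, in which the deformation parameter is not required to be formal.

Let $C$ be a complete curve, $\omega$ a rational differential on $C$, and $S$ a finite set containing the zeroes and poles of $\omega$. Put $X=C-S$ and $R=\mathcal O(X)$. Drinfeld [Dr2] attached to these data a Manin pair, and hence a quasi-Lie bialgebra $(\mathfrak a\otimes R,\delta,\varphi)$. It was quantized by Enriquez and Rubtsov [ER] for $\mathfrak{sl}_2$, and by Enriquez [E1] for semisimple $\mathfrak a$. Their relations involve the operator $q^{\partial}$, where $\partial=d/\omega$. In genus at least two no automorphisms integrate $\partial$, and the algebras are constructed over $\mathbb C[[\hbar]]$.

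We use the same pair $(\delta,\varphi)$ to deform the current algebra of the surface $T^*X$. The cobracket deforms the relations of degree one in the cotangent coordinate, and the associator deforms those of degree two. No further corrections are needed, so the resulting algebra $Y_\hbar(X)$ is defined over $\mathbb C[\hbar]$. Our main result (Theorem 2.1) is the Poincaré–Birkhoff–Witt (PBW) theorem for $Y_\hbar(X)$. We also show that this algebra depends only on $X$, and that each point of $S$ realizes it as a coideal subalgebra of a completed affine Yangian.

For the proof, we expand everything at a point of $C$. Inside the completed affine Yangian, we modify the generators of degree one by the difference between the Green kernel of $X$ and the trigonometric $r$-matrix. The coproduct of the new generators is then a rational function on $X\times X$, and this forces the relations of degree two. A presentation of the classical Lie algebra shows that there are no other relations.

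The closest earlier work concerns genus zero.

- Affine Yangians correspond to $X=\mathbb C^\times$. Their PBW theorem is due to Guay [G] in type $A$, and to Guay–Regelskis–Wendlandt [GRW] and Yang–Zhao [YZ] in simply laced types. We need it in all untwisted types, and include an argument for this in Section 5.
- The deformed double current algebras of Guay [G] and Guay–Yang [GY] correspond to $X=\mathbb C$.

For $\mathfrak{gl}_n$, related objects on other curves and surfaces appear in the work of Etingof [Et] and Costello [Co]. We know of no earlier construction in higher genus for general $\mathfrak a$.

Several ideas are borrowed. Determining a relation from its coproduct is the method behind Drinfeld's first presentation of the Yangian [Dr1]; see [GWX]. The operators $J^\circ$ of Section 5 are a finite form of operators used by Guay, Nakajima and Wendlandt [GNW], whose coproduct we rely on. The reduction of a PBW statement to the vanishing of a Lie ideal follows [E2].

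Section 2 contains the definitions and the main theorem. We compute the classical limit in Section 3 and study the part of degree one in Section 4. Section 5 deals with the affine Yangian. The PBW theorem is proved in Section 6, and the remaining assertions in Section 7.

### 1.2

Our result has three limits. The case $\mathfrak a=\mathfrak{sl}_2$ is excluded. We treat the surfaces $T^*X$, and not arbitrary symplectic surfaces. Finally, the coproduct has a pole on the diagonal of $X\times X$, so we do not claim that $Y_\hbar(X)$ is a Hopf algebra in the ordinary sense.

## 2. The algebra $Y_\hbar(X)$

### 2.1. Notation

Let $\mathfrak a$ be a complex simple Lie algebra of rank at least two, with Cartan subalgebra $\mathfrak h$. Fix an invariant form $(\ ,\ )$ which is positive on the real span of the roots, and let $\Omega\in\mathfrak a\otimes\mathfrak a$ be its Casimir tensor. Choose root vectors with $(x_\alpha,x_{-\alpha})=1$, and put $h_\alpha=[x_\alpha,x_{-\alpha}]$.

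Let $C$ be a smooth complete connected curve and $\omega$ a nonzero rational differential. Let $S$ be a nonempty finite set containing its zeroes and poles. We put
$$X=C-S,\qquad R=\mathcal O(X),\qquad \partial f=df/\omega,\qquad \mathfrak g_0=\mathfrak a\otimes R,\qquad U_0=U\mathfrak g_0 .$$

We write $xf$ for $x\otimes f$, and view elements of $\mathfrak g_0^{\otimes n}$ as $\mathfrak a^{\otimes n}$-valued functions on $X^n$. The operator $\operatorname{ad}a$ acting in the $k$th factor is denoted by $a^{(k)}$. The map $\mathrm m:\mathfrak g_0^{\otimes n}\to U_0$ is the product, averaged over the $n!$ orders of the factors. We also set $\square y=y\otimes1+1\otimes y$ and $[y,y']_+=yy'+y'y$.

### 2.2. The cobracket and the associator

A *Green kernel* is a rational function $G(z,w)=-G(w,z)$ on $X\times X$, whose only singularity is a simple pole on the diagonal, and such that
$$(f(z)-f(w))\,G(z,w)\big|_{z=w}=\partial f\qquad(f\in R).$$
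Such kernels exist because $X\times X$ is affine. We fix one and put
$$r=\Omega G,\qquad \delta(a)=(a^{(1)}+a^{(2)})\,r\qquad(a\in\mathfrak g_0),$$
$$\Psi=[\Omega_{12},\Omega_{13}],\qquad \gamma=G_{12}G_{13}+G_{21}G_{23}+G_{31}G_{32},\qquad \varphi=\Psi\gamma .$$

The map $\delta$ is a cocycle with values in $\wedge^2\mathfrak g_0$. The tensor $\Psi$ is invariant and totally antisymmetric. The function $\gamma$ is symmetric, and it is regular on $X^3$ because its residues along the diagonals cancel. One has
$$\varphi=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}].$$
Up to normalization and twist, $(\mathfrak g_0,\delta,\varphi)$ is Drinfeld's quasi-Lie bialgebra, without the extension by $D$ and $K$ used in [E1].

### 2.3. The current algebra of $T^*X$

We have $\mathcal O(T^*X)=R[p]$, with Poisson bracket $\{p,f\}=\partial f$. Let $c(R[p])$ be a copy of this vector space. Define a Lie algebra
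$$\mathfrak g=\mathfrak a\otimes R[p]\ \oplus\ c(R[p]),\qquad [xF,yF']=[x,y]FF'+(x,y)\,c(\{F,F'\}),$$
in which $c(R[p])$ is central. It is graded by $\deg(xfp^k)=k$ and $\deg c(fp^k)=k+1$. Its component of degree zero is $\mathfrak g_0$, and
$$\mathfrak g_1=\mathfrak g_0\,p\oplus c(R).$$
Let $b\mapsto\bar b$ be the $\mathfrak g_0$-module map $\mathfrak g_1\to\mathfrak g_0$ which takes the coefficient of $p$ and kills $c(R)$.

### 2.4. Generators and relations

**Definition.** $Y_\hbar(X)$ is the $\mathbb C[\hbar]$-algebra generated by the Lie algebra $\mathfrak g_0$ and by elements $J(b)$, depending linearly on $b\in\mathfrak g_1$, with the following relations. For $a\in\mathfrak g_0$ and $b\in\mathfrak g_1$,
$$[a,J(b)]=J([a,b])+\hbar\,\mathrm m\big(\bar b^{(1)}\delta(a)\big).\tag{1}$$
For $x_k,y_k\in\mathfrak a$ such that $\sum_k[x_k,y_k]=0$,
$$\sum_k[J(x_kp),J(y_kp)]=\frac43\,\hbar^2\sum_k\mathrm m\big(x_k^{(1)}y_k^{(2)}\varphi\big).\tag{2}$$

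The algebra is graded by $\deg\mathfrak g_0=0$ and $\deg J(b)=\deg\hbar=1$.

**Theorem 2.1.** *The algebra $Y_\hbar(X)$ is a free $\mathbb C[\hbar]$-module. The assignment $a\mapsto a$, $J(b)\mapsto b$ induces an isomorphism*
$$Y_\hbar(X)/\hbar Y_\hbar(X)\simeq U\mathfrak g .$$
*Consequently, each specialization of $\hbar$ to a complex number is a filtered algebra whose associated graded algebra is $U\mathfrak g$.*

**Examples.**

1. For $X=\mathbb C$ and $\omega=dz$, take $G=1/(z-w)$. Then $\gamma=0$.
2. For $X=\mathbb C^\times$ and $\omega=dz/z$, take $G=\frac{z+w}{2(z-w)}$. Then $\gamma=\frac14$, and (2) is Drinfeld's cubic relation for the Yangian of $\mathfrak a$.
3. Let $X$ be the curve $y^2=P(x)$, with $P$ squarefree of any positive degree, and let $\omega=dx/y$. Take $G=\frac{y_1+y_2}{2(x_1-x_2)}$. Then $4\gamma$ is the second divided difference of $P$ at $x_1,x_2,x_3$. This gives explicit relations in every genus.

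## 3. The classical limit

We use Kassel's theorem [K]: for a commutative algebra $A$, the universal central extension of $\mathfrak a\otimes A$ has kernel $\Omega^1_A/dA$ and cocycle $(x,y)F\,dF'$.

For $A=R[p]$, the map $d:\Omega^1_A/dA\to\Omega^2_A$ is bijective in positive degrees, by Cartan's formula for the vector field $p\,\partial_p$. So this universal extension maps to $\mathfrak g$, isomorphically in positive degrees. Note also that $\mathfrak g$ is generated by $\mathfrak g_0$ and $\mathfrak g_1$, and that $[\mathfrak g_0,\mathfrak g_1]=\mathfrak g_1$.

**Proposition 3.1.** *Let $\tilde{\mathfrak g}$ be the Lie algebra generated by $\mathfrak g_0$ and the $\mathfrak g_0$-module $\mathfrak g_1$, with the relations $[hp,h'p]=0$ for $h,h'\in\mathfrak h$. Then $\tilde{\mathfrak g}\to\mathfrak g$ is an isomorphism. In particular, $Y_\hbar(X)/\hbar Y_\hbar(X)=U\mathfrak g$.*

*Proof.* The map is surjective, and bijective in degrees $0$ and $1$. Let $n\ge2$, and assume that it is bijective in degrees less than $n$. A *root vector* will mean a homogeneous element whose $\mathfrak h$-weight is a root.

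*Step 1. If $v$ is a root vector of weight $\alpha$ and degree less than $n$, and $\alpha(h)=0$, then $[hp,v]=0$.*

Only the case $\deg v=n-1$ needs proof. Write $v=[h'p,v']$, with $\alpha(h')=1$ and $v'$ a root vector of weight $\alpha$ and degree $n-2$. Then $hp$ commutes with both $h'p$ and $v'$.

Hence $\sigma(v)=[hp,v]$ is the same for all $h$ with $\alpha(h)=1$. Let $\Sigma$ be the span of the elements $\sigma(v)$ of degree $n$. It maps injectively to $\mathfrak g$. Call a root vector *good* if it has degree less than $n$ or lies in $\Sigma$.

*Step 2. If $a,b$ are good, with nonproportional weights $\alpha,\beta$ and total degree $n$, then $[a,b]\in\Sigma$.*

We may assume $\deg b>0$. Choose $h$ with $\alpha(h)=0$ and $\beta(h)=1$, and write $b=[hp,b']$ with $b'$ of weight $\beta$. By Step 1, $[a,b]=[hp,[a,b']]$. This is zero or $\sigma([a,b'])$.

*Step 3. Every element of $\tilde{\mathfrak g}_n$ of nonzero weight lies in $\Sigma$.*

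The space $\tilde{\mathfrak g}_n$ is spanned by brackets $[a,b]$ of weight vectors of positive degrees. By Step 2, we may assume that $b$ has a root $\beta$ as weight, and that $a$ has weight $0$ or $\beta$.

Since $\mathfrak a$ is simple of rank at least two, $\beta$ is a sum of two roots, and the $h_\alpha$ with $\alpha\ne\pm\beta$ span $\mathfrak h$. So $a$ is a linear combination of brackets $[a',a'']$ of root vectors whose weights are not proportional to $\beta$. For central $a$, this follows from
$$c(\{F,F'\})=[x_\alpha F,x_{-\alpha}F']-[x_\alpha FF',x_{-\alpha}].$$
Now
$$[[a',a''],b]=[a',[a'',b]]-[a'',[a',b]].$$
The inner brackets are zero or good, by Step 2 and the induction hypothesis. In each outer bracket the two weights are nonproportional, since their sum is $\beta$ or $2\beta$. So Step 2 applies again.

It follows that the kernel $N$ of $\tilde{\mathfrak g}_n\to\mathfrak g_n$ has weight zero. As $N$ is a $\mathfrak g_0$-module, it is killed by the root vectors of $\mathfrak g_0$, and hence by $\mathfrak g_0$.

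Divide $\tilde{\mathfrak g}$ by the part of the kernel of degree greater than $n$. The result is a perfect central extension of $\mathfrak g$ by $N$. Being perfect, it is also a central extension of $\mathfrak a\otimes R[p]$. Kassel's theorem then gives $N=0$. ∎

## 4. The part of degree one

In this section we allow, more generally, $r=\Omega G+r'$, where $r'\in\wedge^2\mathfrak a$ has weight zero. We define $\delta$ by the same formula as before, and put
$$\mu(a;b)=\mathrm m\big(\bar b^{(1)}\delta(a)\big).$$

The map $T\mapsto\big(b\mapsto \mathrm m(\bar b^{(1)}T)\big)$ from $\mathfrak g_0^{\otimes2}$ to $\operatorname{Hom}(\mathfrak g_1,U_0)$ is $\mathfrak g_0$-equivariant. So $\mu$ is a cocycle of $\mathfrak g_0$. Consider the free left $U_0$-module
$$E=\hbar U_0\oplus U_0\otimes J(\mathfrak g_1).$$
By the cocycle identity, the rule
$$J(b)\,a=aJ(b)-J([a,b])-\hbar\mu(a;b)$$
makes $E$ a $U_0$-bimodule, in which $\hbar$ commutes with $U_0$. We regard $U_0\oplus E$ as a graded algebra with $E^2=0$. Relation (1) holds in it.

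Let $\bar E$ be the quotient of $E$ by the sub-bimodule $U_0J(c(R))$.

**Lemma 4.1.** *Let $f\in R$ satisfy $\partial^2f\ne0$. There exist $h,h',h''\in\mathfrak h$ such that the element*
$$e=[\mu(h''f;hp),J(h'p)]-[\mu(h''f;h'p),J(hp)]$$
*of $\bar E$ does not belong to $\hbar[h''f,U_0]$. In particular, $e\neq0$ in $\bar E$.*

*Proof.* Put $\mathfrak n_\pm=\bigoplus_{\alpha>0}x_{\pm\alpha}R$ and $V=U_0/U_0\mathfrak n_+$. Consider the left submodule
$$\mathcal N=\bar E\,\mathfrak n_++U_0J(\mathfrak n_+p)\subset\bar E .$$

The bimodule $\bar E/\hbar U_0$ is free as a right $U_0$-module. Hence $\bar E/\bar E\mathfrak n_+$ is an extension of $U_0\otimes_{U\mathfrak n_+}\mathfrak g_0p$ by $\hbar V$. If $a\in\mathfrak n_+$ and $b\in\mathfrak n_+p$, then $\mu(a;b)$ has only positive weights, so it lies in $U_0\mathfrak n_+$. Therefore $J$ lifts the submodule $U_0\otimes_{U\mathfrak n_+}\mathfrak n_+p$ to this extension.

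It follows that $\bar E/\mathcal N$ is an extension of $U_0\otimes_{U\mathfrak n_+}(\mathfrak g_0p/\mathfrak n_+p)$ by $\hbar V$. So $\hbar\,\mathfrak h\otimes R$ injects into $\bar E/\mathcal N$, and $\mathcal N$ contains every element whose weight is a positive root. It also contains the weight zero part of $\hbar[h''f,U_0]$.

For $h\in\mathfrak h$, define an endomorphism of $\mathfrak h$ by
$$L_h(h'')=\sum_{\alpha>0}\alpha(h)\alpha(h'')h_\alpha .$$
The coefficient $k_\alpha$ of $x_\alpha\otimes x_{-\alpha}$ in $r$ differs from $G$ by a constant, and
$$\mu(h''f;hp)=\sum_\alpha\alpha(h)\alpha(h'')\,\mathrm m\big(x_\alpha\otimes x_{-\alpha}\,(f(z)-f(w))k_\alpha\big).$$
Moving the positive root vectors to the right gives
$$\mu(h''f;hp)\in L_h(h'')\,\partial f+\mathfrak n_-\mathfrak n_+ .$$
Moreover $[\mathfrak n_-\mathfrak n_+,J(h'p)]\subset\mathcal N$. Applying the last formula twice, we obtain
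$$e\equiv\hbar\,[L_{h'},L_h](h'')\,\partial^2f\pmod{\mathcal N}.$$

It remains to see that the operators $L_h$ do not all commute. For an orthonormal basis $(\epsilon_i)$ of $\mathfrak h$,
$$\sum_{i,j}\big(\epsilon_i,[L_{\epsilon_i},L_{\epsilon_j}]\epsilon_j\big)=\sum_{\alpha,\beta>0}(\alpha,\beta)\big(|\alpha|^2|\beta|^2-(\alpha,\beta)^2\big).$$
Group the terms on the right according to the plane spanned by $\alpha$ and $\beta$. A plane of type $A_1\times A_1$ contributes zero. In a plane of type $A_2$, $B_2$ or $G_2$, the nonzero terms with given root lengths have the same absolute value, and acute pairs of positive roots outnumber obtuse ones. So the sum is positive. ∎

## 5. The affine Yangian

### 5.1. Known results

Let $\mathfrak g^\circ$ be the Lie algebra of Section 2.3 for $X=\mathbb C^\times$ and $\omega=dt/t$. In this case we write $u$ instead of $p$. The grading by powers of $t$ will be called the *$t$-weight*. In this section $U_0=U\mathfrak g_0^\circ$.

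Let $\alpha_i$ be the simple roots of the untwisted affine algebra of $\mathfrak a$, and put $b_{ij}=(\alpha_i,\alpha_j)$. Let $x_i^\pm$ and $h_i=[x_i^+,x_i^-]$ be its generators, with $(x_i^+,x_i^-)=1$, and let $K$ be its central element.

The affine Yangian $Y^{\rm aff}$ is the graded $\mathbb C[\hbar]$-algebra with generators $x^\pm_{ik},h_{ik}$ of degree $k\ge0$ and relations
$$[h_{ik},h_{jl}]=0,\qquad[h_{i0},x^\pm_{jl}]=\pm b_{ij}x^\pm_{jl},\qquad[x^+_{ik},x^-_{jl}]=\delta_{ij}h_{i,k+l},$$
$$[y_{i,k+1},x^\pm_{jl}]-[y_{ik},x^\pm_{j,l+1}]=\pm\hbar b_{ij}[y_{ik},x^\pm_{jl}]_+\qquad(y=h\text{ or }x^\pm),$$
$$\operatorname{Sym}_{k_1,\dots,k_m}\operatorname{ad}x^\pm_{ik_1}\cdots\operatorname{ad}x^\pm_{ik_m}(x^\pm_{jl})=0\qquad(i\ne j,\ m=1-2b_{ij}/b_{ii}).$$
The parameter of [GRW] is our $2\hbar$. We identify $x^\pm_{i0},h_{i0}$ with $x_i^\pm,h_i$, and put $\tilde h_i=h_{i1}-\hbar h_i^2$.

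Let $\mathbf Y'$ be the quotient of $Y^{\rm aff}$ by its $\hbar$-torsion. It is the Rees algebra of any specialization at $\hbar\neq0$. We use three known facts.

**(a)** ([MRY]; [GRW, §§2.2 and 4].) One has $Y^{\rm aff}/\hbar Y^{\rm aff}=U\mathfrak s$, where $\mathfrak s$ is the universal central extension of $\mathfrak a[t^{\pm1},u]$ and $x^\pm_{ik}$ lies over $x_i^\pm u^k$. Thus $\mathfrak s/\mathbb CK=\mathfrak g^\circ$.

**(b)** ([GNW, Theorem 6.2]; see [GRW, §2.3].) There is a graded homomorphism $\Delta$ from $\mathbf Y'$ to a completion of $\mathbf Y'\otimes\mathbf Y'$, for which $x_i^\pm$ and $h_i$ are primitive and
$$\Delta\tilde h_i=\square\tilde h_i-2\hbar\sum_{\beta}(\beta,\alpha_i)\,x_{-\beta}\otimes x_\beta .$$
Here $\beta$ runs over the positive real affine roots, and $(x_\beta,x_{-\beta})=1$. The completion allows infinite sums in which the $t$-weight of the second factor tends to $+\infty$.

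**(c)** ([GTL, §3].) For $\hbar\ne0$ there is a highest weight module with any prescribed Drinfeld polynomials. We need only that $K$ acts nontrivially on some module.

We put $\mathbf Y=\mathbf Y'/(K)$. The map $\Delta$ descends to $\mathbf Y$.

### 5.2. Generators of degree one

Consider the trigonometric $r$-matrix
$$r^\circ=\Omega\,\frac{z+w}{2(z-w)}+\frac12\sum_{\alpha>0}(x_{-\alpha}\otimes x_\alpha-x_\alpha\otimes x_{-\alpha}).$$
Let $\delta^\circ,\mu^\circ,E^\circ$ be the corresponding objects of Section 4. The cocycle $\delta^\circ$ is the standard cobracket:
$$\delta^\circ(h_i)=0,\qquad\delta^\circ(x_i^\pm)=\tfrac12(h_i\otimes x_i^\pm-x_i^\pm\otimes h_i).$$
Let $X_i^\pm,H_i\in\mathfrak g_1^\circ$ be the classes of $x^\pm_{i1},h_{i1}$.

**Lemma 5.1.** *The part of degree at most one of $Y^{\rm aff}/(K)$ is isomorphic to $U_0\oplus E^\circ$, in such a way that $\tilde h_i$ corresponds to $J(H_i)$.*

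*Proof.* We define a map to $U_0\oplus E^\circ$ by
$$\tilde h_i\mapsto J(H_i),\qquad x^\pm_{i1}\mapsto J(X_i^\pm)+\tfrac\hbar4[x_i^\pm,h_i]_+ ,$$
sending the generators of degree at least two to zero. Only the relations of degree one need to be checked. We have $\mu^\circ(h_j;b)=0$ and
$$\mu^\circ(x_j^\pm;b)=\tfrac14\big[[\bar b,h_j],x_j^\pm\big]_+-\tfrac14\big[[\bar b,x_j^\pm],h_j\big]_+ .$$
Substitution gives the following identities between the images:
$$[\tilde h_i,x_j^\pm]=\pm b_{ij}x^\pm_{j1},\qquad[x^+_{i1},x_j^-]=[x_i^+,x^-_{j1}]=\delta_{ij}(\tilde h_i+\hbar h_i^2),$$
$$[x^\pm_{i1},x^\pm_j]=A^\pm\pm\tfrac\hbar2b_{ij}[x_i^\pm,x_j^\pm]_+,\qquad[x^\pm_i,x^\pm_{j1}]=A^\pm\mp\tfrac\hbar2b_{ij}[x_i^\pm,x_j^\pm]_+ ,$$
where
$$A^\pm=J([X_i^\pm,x_j^\pm])+\tfrac\hbar4\big[[x_i^\pm,x_j^\pm],h_i+h_j\big]_+ .$$
These identities and the $\mathfrak h$-weights account for all relations of degree one except the Serre relations. The latter follow by applying $\operatorname{ad}\tilde h_i$ and $\operatorname{ad}\tilde h_j$ to those of degree zero, since $b_{ii}b_{jj}\ne b_{ij}^2$.

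By (a), the map is bijective in degree zero. In degree one it is bijective on the multiples of $\hbar$, and modulo them. ∎

We denote by $J^\circ(b)\in\mathbf Y$ the image of $J(b)\in E^\circ$. From now on, rational functions in a tensor square are expanded for $w\ll z$.

**Lemma 5.2.** *For $b\in\mathfrak g_1^\circ$,*
$$\Delta J^\circ(b)=\square J^\circ(b)+\hbar\,(\bar b^{(1)}-\bar b^{(2)})\,r^\circ .$$

*Proof.* For $b=H_i$ this is (b). For any two-tensor $T$,
$$\Delta\,\mathrm m(T)=\square\,\mathrm m(T)+T+T^{21}.\tag{3}$$
Put $\nu(b)=(\bar b^{(1)}-\bar b^{(2)})r^\circ$ and $T=\bar b^{(1)}\delta^\circ(a)$. Since $\delta^\circ(a)$ is antisymmetric,
$$[\square a,\nu(b)]-\nu([a,b])=(\bar b^{(1)}-\bar b^{(2)})\delta^\circ(a)=T+T^{21}.$$
By (1) and (3), the difference of the two sides of the lemma is therefore a $\mathfrak g_0^\circ$-module map in $b$. The $H_i$ generate the module $\mathfrak g_1^\circ$, so this map vanishes. ∎

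### 5.3. The PBW theorem for $\mathbf Y$

For simply laced $\mathfrak a$, the following statement is contained in [GRW] and [YZ].

**Proposition 5.1.** *The algebra $\mathbf Y$ is torsion-free over $\mathbb C[\hbar]$, and $\mathbf Y/\hbar\mathbf Y=U\mathfrak g^\circ$.*

*Proof.* By (b), $\mathbf Y'/\hbar\mathbf Y'$ is a quotient bialgebra of $U\mathfrak s$. It is therefore $U(\mathfrak s/\mathfrak i)$ for an ideal $\mathfrak i$, which is graded by degree and by the affine root lattice.

A nonzero graded ideal of the affine algebra $\mathfrak s_0$ contains $K$. So (c) gives $\mathfrak i_0=0$. In particular $K$ is not a zero divisor modulo $\hbar$, and $\mathbf Y$ is torsion-free. It remains to show that $\mathfrak i=0$.

The rule $y_{ik}\mapsto k\,y_{i,k-1}$, for $y=h,x^\pm$, defines a derivation of $Y^{\rm aff}$. It induces $\partial_u$ on $\mathfrak s$, so $\mathfrak i$ is stable under $\partial_u$. By Kassel's description of $\mathfrak s$, the kernel of $\partial_u$ in positive degrees is spanned by the elements $c(t^n)$ with $n\ne0$. Hence $\mathfrak i_1$ is spanned by some of these elements, and $\mathfrak i_1\neq0$ if $\mathfrak i\ne0$.

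For $b\in\mathfrak i_1$ we have $J^\circ(b)=\hbar y$ with $y\in U_0$. Since $\bar b=0$, the element $y$ is primitive by Lemma 5.2 and commutes with $\mathfrak g_0^\circ$ by (1). So $y=0$. It follows that the degree one part of $\mathbf Y$ is $E^\circ/U_0J(\mathfrak i_1)$, which maps onto $\bar E^\circ$.

Suppose that $c(t^n)\in\mathfrak i$, with $n\ne0$. The $\tilde h_i$ commute, so
$$[J^\circ(hu),J^\circ(h'u)]=0\qquad(h,h'\in\mathfrak h).$$
Apply $\operatorname{ad}(h''t^n)$ and use $J^\circ(c(t^n))=0$. We obtain $\hbar e=0$ in $\mathbf Y$, where $e$ is the element of Lemma 4.1 for $f=t^n$. Then $e=0$ in $\mathbf Y$, and hence in $\bar E^\circ$. This holds for all $h,h',h''$, and contradicts Lemma 4.1. ∎

## 6. The PBW theorem for $Y_\hbar(X)$

### 6.1. Completions

We return to an arbitrary curve. Fix a point $s\in C$ and a local coordinate $t$ at $s$. Then
$$R\subset\mathbb C((t)),\qquad\partial=\xi\,t\frac d{dt}\quad\text{with }\xi\in\mathbb C((t))^\times .$$

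Let $M$ be a space graded by degree and by $t$-weight. We denote by $\widehat M$ the space whose elements of a given degree are the series $\sum_{n\ge-N}y_n$, with $y_n$ of that degree and of $t$-weight $n$.

By Proposition 5.1, $\widehat{\mathbf Y}$ is a torsion-free algebra, and its reduction modulo $\hbar$ is $\widehat{U\mathfrak g^\circ}$. The substitution $p\mapsto\xi u$ embeds $\mathfrak g$ in $\widehat{\mathfrak g^\circ}$. The induced map
$$U\mathfrak g\longrightarrow\widehat{U\mathfrak g^\circ}\tag{4}$$
is injective. This follows from the PBW theorem for Lie algebras and the injectivity of
$$\mathbb C((t))^{\otimes n}\longrightarrow\mathbb C[[t_1,\dots,t_n]][(t_1\cdots t_n)^{-1}].$$

The maps $J^\circ$ and $\Delta$ extend termwise. The target of $\Delta$ is the completion in (b), completed once more with respect to the total $t$-weight. It is again a torsion-free algebra.

### 6.2. The relations of degree one

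For $b\in\widehat{\mathfrak g_1^\circ}$, we now write $\bar b$ for the coefficient of $p=\xi u$. The coefficient of $u$ is then $\xi\bar b$.

The kernels $r=\Omega G$ and $\xi(z)r^\circ$ have the same residue on the diagonal. Hence
$$\phi=r-\xi(z)r^\circ\ \in\ \mathfrak a\otimes\mathfrak a\otimes\mathbb C[[z,w]][(zw)^{-1}].$$
We define
$$J(b)=J^\circ(b)+\hbar\,\mathrm m\big(\bar b^{(1)}\phi\big)\ \in\ \widehat{\mathbf Y}.\tag{5}$$

**Lemma 6.1.** *These elements satisfy (1) for all $a\in\mathfrak a((t))$ and $b\in\widehat{\mathfrak g_1^\circ}$. Moreover,*
$$\Delta J(b)=\square J(b)+\hbar\,\nu(b),\qquad\nu(b)=(\bar b^{(1)}-\bar b^{(2)})\,r.\tag{6}$$

*Proof.* By Lemma 5.1,
$$[a,J(b)]-J([a,b])=\hbar\,\mathrm m\Big(\bar b^{(1)}(a^{(1)}+a^{(2)})\big(\xi(z)r^\circ+\phi\big)\Big).$$
This is (1).

By Lemma 5.2 and (3), $\Delta J(b)-\square J(b)$ is the expansion of $\hbar(T+T^{21})$, where
$$T=\bar b^{(1)}\big(\xi(z)r^\circ+\phi\big)=\bar b^{(1)}r .$$
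Here we used the antisymmetry of the rational function $r^\circ$. The antisymmetry of $r$ then gives (6). ∎

### 6.3. The relations of degree two

Let $\Lambda$ be the kernel of the bracket $\wedge^2\mathfrak a\to\mathfrak a$. The Casimir operator acts on $\Lambda$ by twice its eigenvalue on $\mathfrak a$ [Ko]. So $\Lambda$ has no trivial or adjoint component.

**Proposition 6.1.** *The elements (5) satisfy (2).*

*Proof.* Let $\rho=\sum_kx_k\wedge y_k\in\Lambda$, and let $P(\rho)$ be the left side of (2) minus the right side. We will show that $P(\rho)$ is primitive.

Put
$$\Theta=\frac12\sum_k\big(x_k^{(1)}y_k^{(2)}-y_k^{(1)}x_k^{(2)}\big)\Psi .$$
This tensor is symmetric in its first two factors. Invariance of $\Psi$ and the equation $\sum_k[x_k,y_k]=0$ allow us to replace the factors $(1,2)$ by $(2,3)$ in its definition. So $\Theta$ is totally symmetric.

The right side of (2) is $\frac43\hbar^2\mathrm m(\gamma\Theta)$. Its image under $\Delta-\square$ is therefore
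$$4\hbar^2\,(1\otimes\mathrm m+\mathrm m\otimes1)(\gamma\Theta),\tag{7}$$
where $\mathrm m$ is applied to two of the three factors.

For $x\in\mathfrak a$, write $J_x=J(xp)$ and $\nu_x=\nu(xp)=2G\,x^{(1)}\Omega$. By (6), the image of the left side of (2) under $\Delta-\square$ is
$$\hbar\sum_k\big([\square J_{x_k},\nu_{y_k}]-[\square J_{y_k},\nu_{x_k}]\big)+\hbar^2\sum_k[\nu_{x_k},\nu_{y_k}].\tag{8}$$

We first compute the terms of (8) which come from $1\otimes J$. By (1),
$$[1\otimes J_x,\nu_y]=(1\otimes J)\big((xp)^{(2)}\nu_y\big)-\hbar\,(1\otimes\mathrm m)\big(x^{(2)}(1\otimes\delta)\nu_y\big).$$

The terms containing $J$ cancel in (8). Indeed, their noncentral part is a multiple of
$$\sum_k\big(x_k^{(2)}y_k^{(1)}-y_k^{(2)}x_k^{(1)}\big)\Omega=\sum_k[x_k,y_k]^{(1)}\Omega=0,$$
and their central part is a multiple of $\sum_k[x_k,y_k]=0$.

For the other terms, we use $[\Omega_{13},\Omega_{23}]=-[\Omega_{12},\Omega_{23}]=\Psi$. This gives
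$$(1\otimes\delta)\nu_y=2\,(G_{13}-G_{12})\,G_{23}\;y^{(1)}\Psi .$$
So the terms of (8) coming from $1\otimes J$ add up to
$$4\hbar^2(1\otimes\mathrm m)\big((G_{31}G_{32}+G_{21}G_{23})\,\Theta\big).\tag{9}$$

To compute the last sum in (8), we use the identity
$$[a\otimes b,a'\otimes b']=[a,a']\otimes\tfrac12[b,b']_++\tfrac12[a,a']_+\otimes[b,b'].$$
Since $[x^{(1)}\Omega_{12},y^{(1)}\Omega_{13}]=x^{(2)}y^{(3)}\Psi$, the first half of this identity contributes
$$4\hbar^2(1\otimes\mathrm m)\big(G_{12}G_{13}\,\Theta\big).\tag{10}$$

The sum of (9) and (10) is $4\hbar^2(1\otimes\mathrm m)(\gamma\Theta)$. The rational function $\nu_x$ is invariant under the exchange of the two factors. The same computation therefore shows that the remaining terms of (8) give $4\hbar^2(\mathrm m\otimes1)(\gamma\Theta)$. Thus (7) and (8) agree, and $P(\rho)$ is primitive.

The map $P$ is $\mathfrak a$-equivariant, because $\delta$ vanishes on $\mathfrak a$. Suppose that one of its $t$-weight components is nonzero. Divide this component by the largest possible power of $\hbar$ and reduce modulo $\hbar$. We obtain a nonzero equivariant map from $\Lambda$ to the primitive elements of $U\mathfrak g^\circ$, that is, to $\mathfrak g^\circ$. But $\mathfrak g^\circ$ is a sum of adjoint and trivial $\mathfrak a$-modules. Hence $P=0$. ∎

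### 6.4. Proof of Theorem 2.1

Lemma 6.1 and Proposition 6.1 give a graded homomorphism
$$\iota:Y_\hbar(X)\longrightarrow\widehat{\mathbf Y}.$$
By Proposition 3.1, $Y_\hbar(X)/\hbar Y_\hbar(X)=U\mathfrak g$. The reduction of $\iota$ modulo $\hbar$ is the injective map (4).

Any nonzero homogeneous element of $Y_\hbar(X)$ can be written as $\hbar^ky$ with $y\notin\hbar Y_\hbar(X)$. Then $\iota(y)\ne0$. Since $\widehat{\mathbf Y}$ is torsion-free, $\iota(\hbar^ky)\ne0$ as well. So $\iota$ is injective, and $Y_\hbar(X)$ is torsion-free.

A nonnegatively graded torsion-free $\mathbb C[\hbar]$-module is free. This proves the first two assertions of the theorem, and the last one follows from them. ∎

**Remark.** Take $X=\mathbb C^\times$, $s=0$, and $G$ as in Example 2. Then $\phi$ is constant, and $\iota$ is an isomorphism from $Y_\hbar(\mathbb C^\times)$ onto $\mathbf Y$.

## 7. Further properties of $Y_\hbar(X)$

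### 7.1. Independence of the choices

The Lie algebra $\mathfrak g$ depends only on $X$. The same is true of its deformation.

**Proposition 7.1.** *Up to canonical isomorphism, $Y_\hbar(X)$ does not depend on $\omega$ or $G$. An inclusion of a nonempty open subset $X'\subset X$ induces an injective homomorphism $Y_\hbar(X)\to Y_\hbar(X')$.*

*Proof.* Let $(\omega',G')$ be another choice, so that $\partial'=g\partial$ with $g\in R^\times$. Denote the corresponding generators by $J'(b)$. Embed both algebras in $\widehat{\mathbf Y}$ using the same $s$ and $t$. By (5),
$$J'(b)=J(b)+\hbar\,\mathrm m\Big(\bar b^{(1)}\,\Omega\,\big(g(z)^{-1}G'-G\big)\Big).$$
The function $g(z)^{-1}G'-G$ belongs to $R\otimes R$, so the two images coincide. The displayed formula does not involve $s$ or $t$, and the isomorphisms it defines are compatible with composition.

For the second assertion, use the same $\omega,G,s,t$ for $X$ and $X'$. ∎

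### 7.2. The coideal property

The next statement is the counterpart of the coideal property of $U_\hbar\mathfrak g^{out}$ in [E1]. Let $Y_\hbar(X)\widehat\otimes\mathbf Y$ be the algebra of series $\sum_{m\ge-M}v_m$ of bounded degree, where $v_m\in Y_\hbar(X)\otimes\mathbf Y$ has $t$-weight $m$ in the second factor.

**Proposition 7.2.** *If $s\in S$, then $\Delta$ restricts to a homomorphism*
$$Y_\hbar(X)\longrightarrow Y_\hbar(X)\widehat\otimes\mathbf Y .$$
*It is given by $\Delta a=\square a$ on $\mathfrak g_0$ and by (6) on $J(\mathfrak g_1)$.*

*Proof.* When $G(z,w)$ is expanded in $w$ at $s\in S$, its coefficients belong to $R$. So (6) shows that the images of the generators lie in $Y_\hbar(X)\widehat\otimes\mathbf Y$.

In these images, both the total $t$-weight and the $t$-weight of the second factor are bounded below. Their products are therefore the same in this algebra and in the completion of Section 6.1. ∎

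### 7.3. The role of the central extension

**Proposition 7.3.** *If $f\in R$ and $\partial^2f\ne0$, then $J(c(\partial f))$ is not central in $Y_\hbar(X)$. Moreover, the quotient of $Y_\hbar(X)$ by the ideal generated by $J(c(R))$ has nonzero $\hbar$-torsion.*

*Proof.* Let $Q$ be $Y_\hbar(X)$ or this quotient, and assume that $J(c(\partial f))$ is central in $Q$. Choose $h,h',h''$ as in Lemma 4.1, and apply $\operatorname{ad}(h''f)$ to relation (2) for $h\wedge h'$. We obtain in $Q$
$$\hbar\,\big(e-\hbar[h''f,y]\big)=0$$
for some $y\in U_0$.

The algebra $Q$ maps onto $U_0\oplus\bar E$, where $e-\hbar[h''f,y]$ is nonzero by Lemma 4.1. So $Q$ has nonzero torsion. This proves the second assertion, and the first follows from Theorem 2.1. ∎

Thus relations (1) and (2) do not give a flat deformation of $U(\mathfrak a\otimes\mathcal O(T^*X))$ itself. The central extension is necessary, and its center does not remain central after deformation.
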